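\documentclass[a4paper,11pt,reqno]{article}
\usepackage[plain]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}
\numberwithin{equation}{section}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\hat{\mathbb{Z}}'}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HH}{{\rm H}}
\newcommand{\Et}{\widehat{\rm Et}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\s}{{\rm s}}

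\title{Specializing Homotopy Rational Points of Curves\\ over Arbitrary Residue Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract.}
Consider a smooth projective curve of positive genus over a complete discretely valued field. We ask whether an unramified section of its fundamental group sequence specializes to a homotopy rational point of the special fibre of a regular model. On Postnikov $2$-truncations, and hence in cohomology, this holds for every residue field; J.~Schmidt had proved the cohomological statement over $p$-adic fields. Without truncation it holds if the residue field has cohomological dimension at most one, and for every residue field if the model is minimal and split semistable. In cohomological dimension two it can fail after a single blow-up, already on $3$-truncations.
\end{quotation}

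\section*{Introduction}

\subsection*{Sections and their specializations.}
Let $k$ be a complete discretely valued field with valuation ring $\fo$ and residue field $\F$ of characteristic exponent $p$. Let $X/k$ be a geometrically connected smooth projective curve of genus $\geq1$. As $X$ is a $K(\pi,1)$, conjugacy classes of sections $s$ of $\pi_1(X)\to G_k$ are the same as \textbf{homotopy rational points}, i.e., splittings of $\Et(X)\to BG_k$ in the profinite homotopy category over $BG_k$.

Let $\fX/\fo$ be a proper flat model of $X$ with reduced special fibre $Y$. The section $s$ is \textbf{unramified} on $\fX$ if $G_k\to\pi_1(X)\to\pi_1(Y)$ kills the inertia group. It then descends to a section $\bar s$ of $\pi_1(Y)\to G_\F$. Following \cite[Def.~3.1]{Sch}, we say that $s$ \textbf{specializes} to a homotopy rational point $\bar r$ of $Y$ if
\begin{equation}\tag{$*$}\label{eq:square}
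\vcenter{\xymatrix{
BG_k\ar[r]^-{s}\ar[d]&\Et(X)\ar[d]^-{\rm sp}\\
BG_\F\ar[r]^-{\bar r}&\Et(Y)}}
\end{equation}
commutes in the homotopy category over $BG_\F$. Sections coming from rational points specialize, and a section that specializes is unramified. The converse is not formal, since rational components of $Y$ contribute higher homotopy groups. So one asks:
\begin{center}
(\dag)\quad\textit{Does an unramified section specialize to a homotopy rational point of $Y$?}
\end{center}

Schmidt raised this question for sufficiently nice reductions over $p$-adic fields. His main result \cite[Thm.~A]{Sch} is that \eqref{eq:square} commutes on cochains with coefficients in finite $G_\F$-modules. He assumes that $k$ is $p$-adic, the genus is $\geq2$, the model is regular, and
\begin{itemize}
\item[(R)] the normalization of $Y$ has only $\F$-rational points above those singular points of $Y$ that lie on a rational component.
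\end{itemize}
A proof of the $p$-adic section conjecture has recently been announced in \cite{OAI}. It implies that, for $k$ $p$-adic and genus $\geq2$, every section comes from a rational point and thus specializes. We do not use it, and in our generality unramified sections need not come from points. For example, take a complex curve $C$, the field $k=\mathbb C((v))((t))$, and the graph of any non-trivial homomorphism $G_k\to G_\F\to\pi_1(C)$.

\subsection*{Specialization over arbitrary residue fields.}
Our first result extends Schmidt's theorem to every complete discretely valued field. It also removes (R), includes genus one, and allows all finite local systems on $Y$.

\bigskip\noindent{\bf Theorem A.} {\it
Let $s$ be unramified on $\fX$, and assume that $\fX$ is regular or that $\F$ is finite. Then $Y$ has a homotopy rational point $\bar r$ inducing $\bar s$ with the following properties.
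\begin{enumerate}
\item[(i)] The square \eqref{eq:square} commutes after composition with the Postnikov truncation $\Et(Y)\to\tau_{\leq2}\Et(Y)$.
\item[(ii)] For every finite $\pi_1(Y)$-module $\Lambda$, it induces a commutative square of cochain complexes $C^\bullet(-,\Lambda)$ in $\mathcal D^+(\underline{\rm Ab})$. After pullback to $EG_\F$, it does so in $\mathcal D^+(\underline{\rm Mod}_{G_\F})$.
\item[(iii)] If $\cd_\ell(\F)\leq1$ for all primes $\ell\neq p$, then \eqref{eq:square} itself commutes.
\end{enumerate}}

In particular, (\dag) has a positive answer for all proper flat models over all non-archimedean local fields. For minimal semistable models no condition on the residue field is needed.

\bigskip\noindent{\bf Theorem B.} {\it
Let $\F$ be arbitrary. Suppose that $X$ has semistable reduction and that its minimal regular model $\fX$ satisfies {\rm(R)}. Then every section that is unramified on $\fX$ specializes to a unique homotopy rational point of $Y$.}

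\bigskip
Every $X$ satisfies these hypotheses after a finite extension of $k$.

\subsection*{An obstruction.}
One might now expect a positive answer to (\dag) for all regular models over all residue fields. This is false.

\bigskip\noindent{\bf Theorem C.} {\it
If $s$ specializes on every regular model, then $s^*c_1:\Pic(X)\to\HH^2(k,\mu_n)$ is zero for all $n$ prime to $p$. Moreover, in every genus $\geq1$ and every equal characteristic there is an example in which
\begin{itemize}
\item $\F$ has cohomological dimension $2$,
\item $\fX$ is the blow-up of a smooth model in one $\F$-rational point,
\item $s$ is unramified on $\fX$,
\end{itemize}
and no $\bar r$ makes \eqref{eq:square} commute in $\tau_{\leq3}\Et(Y)$.}

\bigskip
So the truncation level in Thm.~A~(i) and the dimension bound in Thm.~A~(iii) are optimal, and minimality cannot be dropped from Thm.~B. For residue fields of cohomological dimension $\geq2$ we do not decide (\dag) for minimal models that are not semistable or do not satisfy (R).

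Several ideas come from earlier work. That Chern classes obstruct the cohomological statement is Schmidt's observation. Over $p$-adic fields their vanishing is due to Esnault and Wittenberg \cite[Cor.~3.4]{EW}; see also Stix \cite{Sti10}. In general they do not vanish, and we show instead that their residues do. Thm.~B combines a logarithmic version of Schmidt's description of $\Et(Y)$ \cite[Thm.~2.4]{Sch} with an \'etale counterpart of the theta functions of \cite{MD}. The use of fixed points on profinite dual graphs follows Hoshi and Mochizuki \cite{HM24}. Thm.~C rests on Steenrod's functional cup product \cite{Ste}.

\subsection*{Notation.}
We write $G=G_\F$ and $q:G_k\to G$ for the projection, with kernel $I$. We fix a uniformizer $t$. The letter $\ell$ denotes a prime different from $p$, and $\Zp=\prod_{\ell\neq p}\Z_\ell$. Superscripts $\s$ and $\nr$ denote base change to the separable closure and to the maximal unramified extension. A component is rational if its normalization has geometric genus $0$. A \textbf{space} is a simplicial profinite set, with the model structure of \cite{Qui08}. We denote a scheme and its profinite homotopy type by the same letter, and put $\pi=\pi_1(Y)$. Cohomology is continuous in the sense of \cite{Jan}.

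\section{Preliminaries: Homotopy fixed points and residues}

\subsection*{Obstruction theory.}
We recall the homotopy theory we need.

\begin{sect}\label{par:hfp}
For a profinite group $H$, spaces over $BH$ and spaces with a continuous $H$-action have equivalent homotopy theories \cite[Cor.~2.11]{Qui11}. A homotopy fixed point of an $H$-space $W$ is a map $EH\to W$ in the equivariant homotopy category. For a space $Z$ over $B\pi$, put $\tilde Z=Z\times_{B\pi}E\pi$. Given $H\to\pi$, the lifts of $BH\to B\pi$ to $Z$ are the homotopy fixed points of $H$ on $\tilde Z$. Products of spaces are homotopy products (see \cite{Hai}).
\end{sect}

\begin{sect}\label{par:obs}
Let $W$ be a simply connected $H$-space. Two homotopy fixed points $w,w'$ have a difference class $d(w,w')\in\HH^2(H,\pi_2W)$. It is natural in $H$ and $W$, and vanishes if and only if $w$ and $w'$ agree in $\tau_{\leq2}W$. A class $\beta\in\HH^2(W\times_HEH,\Lambda)$ restricts to a map $\bar\beta:\pi_2W=\HH_2(W)\to\Lambda$, and naturality gives
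\begin{equation}\label{eq:diff}
w^*\beta-w'^*\beta=\bar\beta_*\,d(w,w').
\end{equation}
The obstruction to lifting a homotopy from $\tau_{\leq n-1}W$ to $\tau_{\leq n}W$ lies in $\HH^n(H,\pi_nW)$. By the Hurewicz theorem, only primes at which $W$ has non-zero reduced cohomology divide the orders of the $\pi_nW$. So if $H$ has cohomological dimension $\leq2$ at these primes, then $d(w,w')=0$ implies $w=w'$.
\end{sect}

\subsection*{Residues.}
Next we compare $G_k$ with $G$.

\begin{sect}\label{par:res}
The map $q$ has a splitting $\sigma$, which we fix. Indeed, compatible prime-to-$p$ roots of $t$ split the tame quotient. If $p>1$, this splitting lifts through the wild inertia group because $\cd_p(G)\leq1$.

Let $\Lambda$ be a discrete $G$-module of prime-to-$p$ torsion, or an inverse sequence of such modules. Let $(t)\in\HH^1(G_k,\Zp(1))$ be the Kummer class. The $I$-cohomology of $\Lambda$ consists of $\Lambda$ in degree $0$ and $\Lambda(-1)$ in degree $1$. Hence
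\begin{equation}\label{eq:res}
\HH^n(G_k,\Lambda)=q^*\HH^n(G,\Lambda)\ \oplus\ (t)\cup q^*\HH^{n-1}(G,\Lambda(-1)),
\end{equation}
and both cohomology groups of $G$ inject. The projection $\partial$ to $\HH^{n-1}(G,\Lambda(-1))$ is the \textbf{residue}. A class killed by $\partial$ and by $\sigma^*$ is zero.
\end{sect}

\begin{sect}\label{par:inflated}
A homotopy fixed point of $G_k$ on a $G$-space is \textbf{inflated} if it is the pullback along $q$ of a homotopy fixed point of $G$. Maps of $G$-spaces preserve this property.

If $s$ is unramified, we let $G$ act on $\pi$-spaces through $\bar s$. Then $f={\rm sp}\circ s$ is a homotopy fixed point of $G_k$ on the universal covering $\tilde Y$. We put
\[
\bar r=\sigma^*f .
\]
This is a homotopy rational point of $Y$ inducing $\bar s$. Since $q\sigma={\rm id}$, no other homotopy rational point can make \eqref{eq:square} commute. If $f$ is inflated, then $s$ specializes to $\bar r$.
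\end{sect}

\section{Chern classes of unramified sections}

\subsection*{Vanishing of residues.}
The following proposition takes the place of the theorem of Esnault and Wittenberg.

\begin{prop}\label{prop:chern}
Suppose that $s$ is unramified on a regular model $\fX$, or that $\F$ is finite. Then $\partial s^*c_1(\mathcal L)=0$ in $\HH^1(G,\Z_\ell)$ for all $\mathcal L\in\Pic(X)$.
\end{prop}

\begin{proof}
The group $\HH^1(G,\Z_\ell)$ is torsion free, so we may use $\Q_\ell$-coefficients and replace $\mathcal L$ by a power. Let $J$ be the Jacobian. Choose a divisor $D$ of positive degree and define $j:X\to J$ by $x\mapsto\deg(D)x-D$. Then $j^*$ is an isogeny on Picard varieties and sends ample bundles to bundles of positive degree. Thus $\Pic(J)\to\Pic(X)$ has torsion cokernel, and we may assume $\mathcal L=j^*\mathcal M$.

We will use twice that the points of an abelian variety over a finite extension of $k^\nr$ have an $\ell$-divisible subgroup of finite index. It is given by the identity component of the N\'eron model.

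Let $V=V_\ell J$, and let $u\in\HH^1(J,V)$ be the class of the tower of coverings $[\ell^n]$. Put $\kappa=s^*j^*u\in\HH^1(G_k,V)$.

\smallskip\noindent\textit{Step 1: $\kappa|_I=0$.}
We have $\HH^1(I,V)=\HH^1(I,V_I)=V_I(-1)$, which is dual to $(V_\ell J^\vee)^I$. If $\F$ is finite, then $J^\vee(k)[\ell^\infty]$ is finite. So Frobenius has no eigenvalue $1$ on these spaces, and the invariant class $\kappa|_I$ vanishes.

In the other case, it suffices to show that $\lambda(\kappa|_I)=0$ for each $I$-invariant linear form $\lambda:V\to\Q_\ell$. As $\fX^\nr$ is regular, there is an exact sequence
\[
\HH^1(\fX^\nr,\Q_\ell(1))\to\HH^1(X^\nr,\Q_\ell(1))\to\bigoplus\nolimits_v\Q_\ell\to\HH^2(\fX^\nr,\Q_\ell(1)),
\]
where $v$ runs over the components of $Y^\s$. The kernel of the last map lies in the radical of the intersection form, which is spanned by ${\rm div}(t)$. Hence $j^*\lambda(u)=y+c$ with $y\in\HH^1(\fX^\nr,\Q_\ell)$ and $c\in\HH^1(I,\Q_\ell)$.

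Restrict this equation to a closed point $x$ of $X^\nr$. The class $y$ dies because $x$ extends to a strictly henselian trait. The class $j^*u$ becomes the Kummer class of $j(x)$, which dies by $\ell$-divisibility. So $c$ dies on an open subgroup of $I$, i.e., $c=0$. Finally $s^*y=0$, because $s$ is unramified.

\smallskip\noindent\textit{Step 2: The Chern class.}
Cup products with powers of $u$ split the Hochschild--Serre spectral sequence of $J$, both over $k$ and over $k^\nr$. So there is a unique expression
\[
c_1(\mathcal M)=a+b\cup u+\omega(u\cup u)
\]
with $a\in\HH^2(G_k,\Q_\ell(1))$, $b\in\HH^1(G_k,V^*(1))$ and an invariant alternating form $\omega:V\otimes V\to\Q_\ell(1)$. Restriction to the origin gives $a=0$. The bundle $\mathcal M\otimes[-1]^*\mathcal M^{-1}$ lies in $J^\vee(k)$ and has Chern class $2b\cup u$. By $\ell$-divisibility this class vanishes over $k^\nr$, so $b|_I=0$.

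By inflation-restriction, $b$ and $\kappa$ come from $\HH^1(G,V^*(1)^I)$ and $\HH^1(G,V^I)$. Therefore $s^*c_1(\mathcal L)=b\cup\kappa+\omega(\kappa\cup\kappa)$ comes from $\HH^2(G,\Q_\ell(1))$.
\end{proof}

\section{Specialized sections and $2$-truncations}

\subsection*{The second homotopy group.}
Let $s$ be unramified on $\fX$.

\begin{sect}\label{par:tower}
The group $\pi_1(Y^\s)$ is topologically finitely generated \cite[X~2.9]{SGA1}. So $\bar s(G)$ is the intersection of a decreasing sequence of open subgroups of $\pi$. Let $Y_i\to Y$ be the corresponding coverings, with $Y_0=Y$. They are geometrically connected, and $\tilde Y=\varprojlim Y_i^\s$. Let $\cV_i$ be the $G$-set of irreducible components of $Y_i^\s$.

A proper curve over $\F^\s$ has no cohomology in degrees $\geq3$ and no $p$-primary cohomology in degree $2$. Its $\HH^2$ with coefficients $\mu_n$, for $n$ prime to $p$, is given by the degrees on the components. Hence $\tilde Y$ has no reduced $p$-primary cohomology, and
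\begin{equation}\label{eq:pi2}
\pi_2\tilde Y=\varprojlim\HH_2(Y_i^\s)=\varprojlim\Zp(1)[\cV_i].
\end{equation}
\end{sect}

\begin{thm}\label{thm:diff}
If $\fX$ is regular or $\F$ is finite, then $d(f,q^*\bar r)=0$ in $\HH^2(G_k,\pi_2\tilde Y)$.
\end{thm}

\begin{proof}
Call this class $d$. We have $\sigma^*d=d(\bar r,\bar r)=0$. By \ref{par:res} it remains to show the vanishing of
\[
\partial d\in\HH^1(G,\pi_2\tilde Y(-1))=\varprojlim_i\prod_\ell\HH^1(G,\Z_\ell[\cV_i]).
\]
There is no $\varprojlim^1$-term here, since the groups $\HH^0$ are compact.

Fix $i$ and $\ell$. By Shapiro's lemma $\HH^1(G,\Z_\ell[\cV_i])$ is torsion free, so restriction to an open subgroup is injective on it. After a finite unramified extension of $k$ we may thus assume that $G$ acts trivially on $\cV_i$.

The covering $Y_i$ lifts to a finite \'etale covering $\fX_i\to\fX$. The section $s$ lifts to a section $s_i$ of a connected component of the generic fibre of $\fX_i$, which is a geometrically connected curve of genus $\geq1$. If $\fX$ is regular, then $\fX_i$ is a regular model of this curve on which $s_i$ is unramified. So Prop.~\ref{prop:chern} applies to $s_i$ in both cases.

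For $v\in\cV_i$, a regular closed point of $Y_i$ on $v$ defines a line bundle of positive degree on $v$ and of degree $0$ on the other components. It lifts to $\fX_i$, by the vanishing of coherent $\HH^2$ on a curve and Grothendieck's existence theorem. Let $\beta\in\HH^2(Y_i,\Z_\ell(1))$ be its Chern class. Then $\bar\beta$ is a non-zero multiple of the $v$-th coordinate in \eqref{eq:pi2}. By \eqref{eq:diff} and Prop.~\ref{prop:chern},
\[
\bar\beta_*\,\partial d=\partial s_i^*{\rm sp}^*\beta-\partial q^*\bar r^*\beta=0.
\]
So all coordinates of $\partial d$ vanish.
\end{proof}

\begin{proof}[Proof of Thm.~A]
Part (i) is Thm.~\ref{thm:diff}. Under the hypothesis of (iii) we have $\cd_\ell(G_k)\leq2$ for all $\ell\neq p$, so (iii) follows from \ref{par:obs} and \ref{par:tower}.

For (ii), recall that $\tilde Y$ has no cohomology above degree $2$. The composite
\[
\tau^{\leq2}C^\bullet(\tau_{\leq2}\tilde Y,\Lambda)\to C^\bullet(\tau_{\leq2}\tilde Y,\Lambda)\to C^\bullet(\tilde Y,\Lambda)
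\]
is therefore a quasi-isomorphism, and the second arrow has a right inverse in $\mathcal D^+(\underline{\rm Mod}_\pi)$. Apply $\mathbb R\Gamma(\pi,-)$. We find that $C^\bullet(\tau_{\leq2}Y,\Lambda)\to C^\bullet(Y,\Lambda)$ has a right inverse. So two maps to $Y$ that agree in $\tau_{\leq2}Y$ over $B\pi$ induce the same map on cochains. Applying $\mathbb R\Gamma(\pi_1(Y^\s),-)$ instead gives the equivariant statement.
\end{proof}

\begin{rem}
Every model is dominated by a regular one \cite{Lip}, and all regular models have the same fundamental group. So if $s$ is unramified on one regular model, the conclusions of Thm.~A hold on every model.

For infinite $\F$, being unramified on a singular model is not enough. Let $k=\mathbb C((v))((t))$ and let $C:y^2=x^3+ax+b$ be a complex elliptic curve. Let $s$ be the graph of an isomorphism $G_k\cong\pi_1(C)$. The projective model $y^2=x^3+at^4x+bt^6$ has a cuspidal, geometrically simply connected special fibre, so $s$ is unramified on it. The Chern class of the zero section pulls back to a generator of $\HH^2(k,\mu_\ell)=\Z/\ell$, while $\HH^2(\F,\mu_\ell)=0$. Thus (ii) fails.
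\end{rem}

\section{Semistable reduction}

\subsection*{The logarithmic special fibre.}
In this section $\fX$ is as in Thm.~B and $s$ is unramified. A \textbf{branch} is a point of the normalization above a node. By minimality, the normalization of each rational component of $Y^\s$ carries at least two branches. By (R), it descends to a $\mathbb P^1_\F$, and both branches of each node on it are $\F$-rational. In view of \ref{par:inflated}, Thm.~B follows from:

\begin{thm}\label{thm:semistable}
The homotopy fixed point $f$ of $\tilde Y$ is inflated.
\end{thm}

We first express $f$ in terms of the dual graph of $\tilde Y$, and then study the action of $G$ on this graph.

\begin{sect}\label{par:graph}
Let $\Gamma_i$ be the dual graph of $Y_i^\s$ and put $\tilde\Gamma=\varprojlim\Gamma_i$. Its vertex set is $\tilde\cV=\varprojlim\cV_i$. To regard these graphs as spaces with a group action, we subdivide each edge at its midpoint. Then half-edges correspond to branches and are never inverted. By a \textbf{point} of a graph we mean a vertex or a midpoint.

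Every finite covering of $\Gamma_i$ is the dual graph of an \'etale covering of $Y_i^\s$. So $\tilde\Gamma$ is simply connected. The profinite fundamental group of a connected subgraph of $\Gamma_i$ injects into that of $\Gamma_i$. Hence every non-empty closed connected subgraph of $\tilde\Gamma$ is weakly contractible. We call these subgraphs \textbf{subtrees}.

Choose one branch $b_v$ on each rational component $v$ of $Y$. Let $E$ be the profinite $\pi$-set of half-edges of $\tilde\Gamma$ above the $b_v$, and let $\tilde\Gamma^\circ$ be the subgraph obtained by omitting them. For a space $Z$ write $\Sigma Z_+=(Z\times\Delta^1)/(Z\times\partial\Delta^1)$. Since $\tilde\Gamma$ is contractible, the collapse
\[
c:\tilde\Gamma\to\tilde\Gamma/\tilde\Gamma^\circ=\Sigma E_+
\]
is a homotopy fixed point of $\Sigma E_+$.
\end{sect}

\begin{sect}\label{par:log}
Give $\fX$ the log structure of the divisor $Y$. Let $M$ be the profinite Kummer \'etale homotopy type of $Y$ with the induced log structure; see \cite{Ill} for this topology. The map from $M$ to the Kummer \'etale homotopy type of $\fX$ is a weak equivalence. For finite coverings this is a theorem of Orgogozo, in the henselian form of \cite[\S1.1]{Lep}. For cohomology, the higher direct images of a local system on the \'etale site are computed stalkwise from the log inertia groups. So they commute with restriction to $Y$, and proper base change applies. Consequently $\rm sp$ factors as $X\to M\to Y$, and $s$ gives a homotopy fixed point $\tilde s$ of $G_k$ on $\tilde M$ lifting $f$.

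Let $Y_v$, $b$ and $z$ run over the normalized components, the branches and the nodes of $Y$. Let $M_v$, $M_b$, $M_z$ be their Kummer \'etale homotopy types for the log structure pulled back from $Y$. Then $Y$ and $M$ are the homotopy pushouts of
\begin{equation}\label{eq:pushout}
\coprod Y_v\leftarrow\coprod b\to\coprod z
\qquad\text{and}\qquad
\coprod M_v\leftarrow\coprod M_b\to\coprod M_z .
\end{equation}
For finite coverings this is descent along the normalization \cite[Thm.~3.2.25]{Sti02}. For the cohomology of local systems it follows from the Mayer--Vietoris sequence of sheaves, which is exact on stalks.

We use double mapping cylinders as models. Let $M^\circ\subset M$ be obtained by omitting the cylinders of the chosen branches $b_v$. Then
\[
\tilde M=\tilde M^\circ\cup(A\times\Delta^1),\qquad A=\coprod\nolimits_v\tilde M_{b_v}\simeq E\times BL,\qquad L=\Zp(1)^2 .
\]
Here local equations for the two branches at the node identify $M_{b_v}$ with $B(L\rtimes G)$, and $\pi$ acts diagonally on $E\times BL$. Taking $\pi_0$ of all the pieces gives a map $\tilde M\to\tilde\Gamma$.
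\end{sect}

\subsection*{Harmonic functions.}
Call a continuous function $\phi:\tilde\cV\to\Zp$ \textbf{harmonic} if $\sum_b(\phi(w_b)-\phi(w))=0$ for every rational component $w$ of $\tilde Y$. The sum runs over the finitely many branches $b$ on $w$, and $w_b$ is the component carrying the opposite branch.

\begin{lem}\label{lem:harmonic}
The $\pi$-module $\HH^1(\tilde M,\Zp(1))$ is the module of harmonic functions. The class $(t)$ is the constant $1$. Restriction to the fibre $BL$ of $A$ over $e\in E$ is evaluation on the two components through the node of $e$.
\end{lem}

\begin{proof}
Let $n$ be prime to $p$, and let $\epsilon$ be the projection from the Kummer \'etale to the \'etale site. Then $R^1\epsilon_*\mu_n$ is the characteristic group of the log structure modulo $n$. This is the direct image of $\Z/n$ from the normalization. In the limit over the $Y_i^\s$, the Leray spectral sequences give an exact sequence
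\[
0\to\HH^1(\tilde M,\mu_n)\to C(\tilde\cV,\Z/n)\to\HH^2(\tilde Y,\mu_n).
\]
Up to sign, the last map sends $\phi$ to the Chern class of the vertical divisor $\sum\phi(w)w$. Its degree on $w$ is $\sum_b(\phi(w_b)-\phi(w))$.

A class in $\HH^2(Y_i^\s,\mu_n)$ dies on $\tilde Y$ if and only if its degrees on the rational components vanish. Indeed, \'etale coverings split over the normalizations of these components. Over each of the others, the components of the maximal abelian covering of exponent $n$ have degree divisible by $n$. Now take the limit over $n$. The last two assertions hold by construction.
\end{proof}

\begin{sect}\label{par:flow}
Let $\Gamma'$ be a finite covering graph of some $\Gamma_i$, and choose a lift $\tilde\Gamma\to\Gamma'$. A \textbf{flow} on $\Gamma'$ is an integral $1$-chain $\xi$ whose boundary is supported on non-rational vertices. Regard $\xi$ as a cochain, using the standard inner product on edges. Its pullback to $\tilde\Gamma$ is the coboundary of a continuous function $\phi:\tilde\cV\to\Zp$, unique up to a constant. This \textbf{primitive} $\phi$ is harmonic.
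\end{sect}

The next lemma fails in the presence of a rational component with only one branch.

\begin{lem}\label{lem:retract}
The canonical map $A\to\tilde M\times E$ has a left inverse $\Theta$ in the homotopy category of $\pi$-spaces over $E$.
\end{lem}

\begin{proof}
The set $E$ is a finite union of orbits. So it suffices to fix $e\in E$, with stabilizer $G_e\cong G$, and to find a $G_e$-equivariant retraction of $BL\to\tilde M$. Pointed equivariant maps $\tilde M\to BL$ are classified by $\HH^1(\tilde M,L)^{G_e}$. By Lem.~\ref{lem:harmonic}, we need $G_e$-invariant harmonic functions with prescribed values on the two components through the node of $e$. Constants are available, so one such function whose two values differ by $1$ is enough.

Let $\Phi\subset\Gamma_0$ be the union of the closed edges adjacent to rational vertices. By (R), $G$ fixes it pointwise. Attach a loop to each non-rational vertex of $\Phi$. The resulting graph $\Phi^+$ has no vertex of valence $\leq1$. Let $z$ be the edge below $e$. If $z$ is a bridge of $\Phi^+$, then both of its sides contain a cycle. In a double covering that is non-trivial on both sides, the lifts of $z$ are not bridges. So in any case there is a covering of $\Phi^+$ of degree $\leq2$ in which a lift $z'$ of $z$ lies on a simple cycle.

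Discard the edges above the attached loops. Extend the covering to a covering $\Gamma'\to\Gamma_0$, by extending its defining cochain by zero. Then $G$ acts on $\Gamma'$, trivially above $\Phi$. What remains of the cycle is a $G$-invariant flow with coefficient $\pm1$ at $z'$. By uniqueness of lifts, the lift $\tilde\Gamma\to\Gamma'$ sending $e$ into $z'$ is $G_e$-equivariant. So a primitive of the flow is $G_e$-invariant up to constants. It is invariant because $G_e$ fixes a vertex.
\end{proof}

\begin{lem}\label{lem:factor}
In the equivariant homotopy categories there are a map $\Sigma A_+\to\tilde Y$ of $\pi$-spaces and a $G_k$-equivariant section $\theta$ of $A\to E$ such that $f$ is the image of $\Sigma\theta_+(c)$.
\end{lem}

\begin{proof}
For a rational component, let $P_v$ be the Kummer \'etale homotopy type of $Y_v=\mathbb P^1_\F$ with the log structure of the single point $b_v$. Then $P_v\simeq BG$. Indeed, geometrically it is simply connected, has the prime-to-$p$ cohomology of $\mathbb A^1$, and has the $p$-primary cohomology of $\mathbb P^1$.

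The log structure pulled back from $\fX$ contains that of $b_v$, so $M_v\to Y_v$ factors through $P_v$. The branches $b\neq b_v$ on $Y_v$ are points of $P_v$. A rational tangent vector at $b_v$ lifts $b_v:BG\to Y_v$ to $P_v$ as well. So we may replace each rational $Y_v$ by $P_v$ in \eqref{eq:pushout}. We obtain a space $K$ over $Y$ through which $M^\circ\to Y$ factors.

By van Kampen's theorem, $\pi_1(K)=\pi$. By Mayer--Vietoris, the cohomology of $\tilde K$ in degrees $\geq2$ comes from the non-rational components, and it vanishes as in the proof of Lem.~\ref{lem:harmonic}. So $\tilde K$ is contractible, and $\tilde M\to\tilde Y$ factors through
\[
\tilde M\cup^h_{\tilde M^\circ}\tilde K\ \simeq\ \tilde M/\tilde M^\circ=\Sigma A_+ .
\]

It remains to compute the image of $\tilde s$ in $\Sigma A_+$. Write $e(a)\in E$ for the image of $a\in A$. Consider the two maps $\tilde M\to\Sigma(\tilde M\times E)_+$ that collapse $\tilde M^\circ$ and are given on $A\times\Delta^1$ by
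\[
(a,\tau)\mapsto((a,0),e(a),\tau)\qquad\text{and}\qquad(a,\tau)\mapsto((a,\tau),e(a),\tau).
\]
They are equivariantly homotopic via $((a,\min(\tau,\tau')),e(a),\tau)$. By Lem.~\ref{lem:retract}, the first map followed by $\Sigma\Theta_+$ is the collapse $\tilde M\to\Sigma A_+$. The second map is the composite
\[
\tilde M\to\tilde M\times\tilde\Gamma\xrightarrow{\ {\rm id}\times c\ }\tilde M\times\Sigma E_+\to\Sigma(\tilde M\times E)_+ .
\]
The image of $\tilde s$ in $\tilde M\times\Sigma E_+$ is the pair $(\tilde s,c)$. So $\theta=\Theta(\tilde s,-)$ has the required property.
\end{proof}

\subsection*{The Galois action on the dual graph.}
We use three known facts.
\begin{itemize}
\item[(T1)] A finite group acting on a profinite tree has a fixed point \cite[Thm.~2.10]{ZM}.
\item[(T2)] Let a pro-$\ell$ group act on a pro-$\ell$ tree, i.e., on a connected profinite graph with $\HH_1(-,\Z/\ell)=0$. The fixed set is empty or a subtree, and it is non-empty if the group is finite. If it is empty, there is a unique minimal invariant subtree \cite[Thms.~3.7, 3.9, Lem.~3.11]{RZ}.
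\item[(T3)] Take a stable log curve over the standard log point on $\F^\s$. Let its pro-$\ell$ log fundamental group act on the dual graph of the universal pro-$\ell$ covering. If two vertices are not joined by a path of length $\leq2$, their stabilizers intersect trivially \cite[Prop.~3.9]{HM11}.
\end{itemize}

\begin{lem}\label{lem:fixed}
A closed subgroup $S\subset G$ of order prime to $p$ fixes a point in every $S$-invariant subtree of $\tilde\Gamma$.
\end{lem}

\begin{proof}
The homomorphism $s:I\to\pi_1(\tilde M)$ induces a $G$-invariant linear form
\[
\HH^1(\tilde M,\Zp(1))\to\HH^1(I,\Zp(1))=\Zp
\]
that sends $(t)$ to $1$. So for $h\in G$ and harmonic $\phi$, the function $\phi\circ h-\phi$ is never a non-zero constant.

Fix $i$. Let $\hat\Gamma_i$ be the profinite universal covering of $\Gamma_i$, with deck group $F$. It is a $G$-equivariant quotient of $\tilde\Gamma$. The kernel $U$ of the action of $S$ on $\Gamma_i$ acts on $\hat\Gamma_i$ through a homomorphism $\rho:U\to F$.

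Suppose $\rho(h)\neq1$. Choose a finite quotient of $F$ in which $\rho(h)$ survives. There it generates a cyclic group of order prime to $p$. Let $F'\subset F$ be the preimage of this group and put $\Gamma'=\hat\Gamma_i/F'$. Then $\rho(h)$ is non-zero in $\HH_1(\Gamma',\Zp)$. The inner product on integral cycles is positive definite and $\Zp$ is torsion free. So $\langle\xi,\rho(h)\rangle\neq0$ for some integral cycle $\xi$. A primitive of $\xi$ satisfies $\phi\circ h-\phi=\pm\langle\xi,\rho(h)\rangle$, a contradiction.

Thus $S$ acts on $\hat\Gamma_i$ through the finite group $S/U$. By (T1) it fixes a point in the image of the given subtree in $\hat\Gamma_i$, and hence in its image in $\Gamma_i$. Now pass to the limit of these non-empty finite sets of fixed points.
\end{proof}

In residue characteristic zero we may take $S=G$. In positive characteristic we need the following substitute.

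\begin{lem}\label{lem:dichotomy}
Suppose that $p>1$ and that $G$ fixes no point of $\tilde\Gamma$. For each $\ell\neq p$ there are a $G$-invariant subtree $\Psi\subset\tilde\Gamma$ and a quotient $Q$ of $G$ with $\cd_\ell(Q)\leq1$ through which $G$ acts on both $\Psi$ and $\Z_\ell(1)$.
\end{lem}

\begin{proof}
The image of the cyclotomic character $\chi:G\to\Z_\ell^\times$ lies in the infinite procyclic group generated by $p$. So it has no element of order $\ell$.

If $X$ has genus $1$, then $Y$ is a cycle of rational curves. By (R), $G$ acts on $\tilde\Gamma$ through the deck group $\hat\Z$ of $\tilde\Gamma\to\Gamma_0$. This group acts freely, so the image of $G$ lies in $\Z_p$ by Lem.~\ref{lem:fixed}. Take $\Psi=\tilde\Gamma$ and let $Q$ be the image of $G$ in $\Z_p\times\Z_\ell^\times$.

Now let the genus be $\geq2$. Let $\Pi_i$ be the maximal pro-$\ell$ quotient of the log fundamental group of $Y_i^\s$. Let $T_i$ be the dual graph of the corresponding covering, obtained by taking $\pi_0$ of the pullbacks of the pieces in \eqref{eq:pushout}. It is a pro-$\ell$ tree, because a $\Z/\ell$-covering of it would give a further Kummer covering. It is a subdivision of the tree in (T3) for the stable model.

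Through $s$, the group $G_k$ acts on the pro-$\ell$ tree $T=\varprojlim T_i$, and $T\to\tilde\Gamma$ is equivariant. The subgroup $I$ acts through $\varprojlim\Pi_i$, hence through its quotient $\Z_\ell(1)$. Its image in each $\Pi_i$ is non-trivial, since it permutes the $\ell$-th roots of $t$.

Suppose that $I$ fixes a point of $T$. By (T2) and (T3), each $T_i^I$ is then an ordinary tree of finite diameter, and $G_k$ fixes its centre. So $G$ has a fixed point in each $\Gamma_i$ and hence in $\tilde\Gamma$, contrary to assumption.

Therefore $T$ has a unique minimal $I$-invariant subtree $T'$, and $T'$ is $G_k$-invariant. Let $R$ be the quotient of $G_k$ acting faithfully on $T'$, and let $\bar I\subset R$ be the image of $I$. By (T2), $\bar I$ is infinite, so $\bar I=\Z_\ell(1)$. Let $R_\ell$ be an $\ell$-Sylow subgroup of $R$. If $h\in R_\ell$ centralizes $\bar I$ and has a fixed point in $T'$, then its fixed set is an $I$-invariant subtree, and so $h=1$. Thus the centralizer of $\bar I$ in $R_\ell$ acts freely on $T'$.

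In particular $\bar I$ acts freely, which gives an equivariant isomorphism $\Z_\ell(1)\cong\HH_1(T'/\bar I,\Z_\ell)$. The right side lies in the module of $1$-chains, an inverse limit of permutation modules of finite rank. Hence $\chi$ has finite image, necessarily of order prime to $\ell$. So all of $R_\ell$ centralizes $\bar I$ and acts freely on $T'$. The chain complex of $T'$ is then a free resolution of length one, and $\cd_\ell(R)\leq1$. Let $Q$ be the image of $\sigma(G)$ in $R$, and let $\Psi$ be the image of $T'$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:semistable}]
By Lem.~\ref{lem:factor} it suffices to show that $\Sigma\theta_+(c)$ is inflated. Every point of $\tilde\Gamma$ lies in $\tilde\Gamma^\circ$. So if $G$ fixes a point, then $c$ is the base point as a homotopy fixed point of $G$, and we are done. By Lem.~\ref{lem:fixed} this covers the case $p=1$. We may therefore assume that Lem.~\ref{lem:dichotomy} applies.

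The section $\theta$ of $E\times BL\to E$ is a class in the equivariant cohomology group $\HH^1_{G_k}(E,L)$. Apply \eqref{eq:res} to the modules $C(E,L/n)$. We get $\theta=q^*\theta_0+(t)\cup m$, with $\theta_0\in\HH^1_G(E,L)$ and a $G$-invariant continuous function $m:E\to L(-1)$. Translation by $\theta_0$ is an automorphism of the $G$-space $A$ in the homotopy category. So we may assume $\theta=(t)\cup m$.

Let $W=\tilde\Gamma^\circ\cup(E\times BL\times\Delta^1)$ be the space obtained from $\tilde\Gamma$ by replacing each half-edge in $E$ by the unreduced suspension of $BL$. It is simply connected, and $W/\tilde\Gamma^\circ=\Sigma A_+$. The section $\theta$ defines a map $w_\theta:\tilde\Gamma\to W$ which is the identity on $\tilde\Gamma^\circ$. This is a homotopy fixed point of $G_k$ lifting $\Sigma\theta_+(c)$. The zero section similarly defines an inflated homotopy fixed point $w_0$. We show that $w_\theta=w_0$.

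Define $W_\ell$ in the same way, with $\Z_\ell(1)^2$ in place of $L$. The map $W\to\prod_\ell W_\ell$ of simply connected spaces is an isomorphism on cohomology, hence a weak equivalence. So we may work in a single $W_\ell$.

Take $\Psi$ and $Q$ as in Lem.~\ref{lem:dichotomy}, and let $W'$ be the part of $W_\ell$ above $\Psi$. It is a simply connected $Q$-space whose reduced cohomology is $\ell$-primary. Put $H=\Z_\ell(1)\rtimes Q$. The Kummer cocycle of $t$ gives a homomorphism $G_k\to H$. Both $w_\theta$ and $w_0$ come from $H$-equivariant maps $\Psi\to W'$, i.e., from homotopy fixed points of $H$.

By Lem.~\ref{lem:fixed}, an $\ell$-Sylow subgroup of $H$ fixes a point of $\Psi$, and the two maps agree at this point. So their difference class vanishes on the Sylow subgroup, and hence on $H$. Since $\cd_\ell(H)\leq2$, they are equal by \ref{par:obs}.
\end{proof}

\section{Blow-ups and $3$-truncations}

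\subsection*{A Hopf invariant.}
Let $\fX_0$ be a regular model of $X$, and let $x\in X$ be a closed point whose closure $D_0$ is regular. Let $y$ be the closed point of $D_0$. From now on $\fX$ is the blow-up of $\fX_0$ in $y$, and $Y$ is its reduced special fibre.

\begin{thm}\label{thm:blowup}
If \eqref{eq:square} commutes in $\tau_{\leq3}Y$ for some $\bar r$, then $s^*c_1(\cO(x))=0$ in $\HH^2(k,\mu_n)$ for all $n$ prime to $p$.
\end{thm}

\begin{sect}\label{par:hopf}
We recall the functional cup product. Let $a,b$ be $2$-cocycles with values in $\mu_n$ on a space $Z$ over $BG$, and let $\nu$ be a cochain with $\delta\nu=a\cup b$. Let $\varphi:B\to Z$ be a map killing the classes of $a$ and $b$. Choose $\varepsilon$ with $\delta\varepsilon=\varphi^*a$ and put
\[
{\rm Hf}(\varphi)=[\varepsilon\cup\varphi^*b-\varphi^*\nu]\in\HH^3(B,\mu_n^{\otimes2}).
\]
This class does not depend on $\varepsilon$, because $\varphi^*b$ is a coboundary. It is natural in $B$. Applying this to $B\times\Delta^1$ shows that it depends only on the homotopy class of $\varphi$ over $BG$.

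The map $Z\to\tau_{\leq3}Z$ is bijective on cohomology in degrees $\leq3$ and injective in degree $4$. So, up to coboundaries, $a$, $b$ and $\nu$ come from $\tau_{\leq3}Z$. Hence ${\rm Hf}(\varphi)$ depends only on the homotopy class of $B\to\tau_{\leq3}Z$.
\end{sect}

\begin{proof}[Proof of Thm.~\ref{thm:blowup}]
Let $P$ be the exceptional curve and $D\cong D_0$ the strict transform. Then $P$ cuts out the reduced closed point of the trait $D$. Let $N>0$ be the valuation of $t$ on $D$. Choose a rational function $\psi$ which is a local equation for $D_0$ at $y$. The support of $D'=D_0-{\rm div}(\psi)$ avoids $y$. So we may regard $D'$ as a divisor on $\fX$ disjoint from $P$ and $D$.

We apply \ref{par:hopf} to $Z=\fX\simeq Y$ and the classes
\[
a=c_1(\cO(NP)),\qquad b=c_1(\cO(D-D')).
\]
Both vanish on $X$. Let $\mathbf 1$ be the canonical section of $\cO(NP)$. We trivialize $\cO(NP)$ on $\Omega=D\sqcup|D'|$, by $t^{-1}\mathbf 1$ on $D$ and by $\mathbf 1$ on $|D'|$. The class $b$ lifts to the cycle class of $D-D'$ with supports in $\Omega$. So $a\cup b$ is computed through the product
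\[
\mathbb R\Gamma(\Omega,\mu_n)\otimes^{\mathbb L}\mathbb R\Gamma_\Omega(\fX,\mu_n)\to\mathbb R\Gamma_\Omega(\fX,\mu_n^{\otimes2})\to\mathbb R\Gamma(\fX,\mu_n^{\otimes2}),
\]
and our trivialization of $a|_\Omega$ gives a null-homotopy $\nu$ of $a\cup b$.

On $X$, take the null-homotopy $\varepsilon$ of $a$ given by $\mathbf 1$. On $\Omega\cap X$ it differs from the previous trivialization by $\pm(t)$ at $x$ and by zero on $|D'|$. Consequently
\[
{\rm Hf}({\rm sp})=\pm(t)\cup c_1(\cO(x)),\qquad{\rm Hf}(f)=\pm(t)\cup s^*c_1(\cO(x)),
\]
where again $f={\rm sp}\circ s$.

Now suppose that $f$ and $\bar r\circ q$ agree in $\tau_{\leq3}Y$. Then $s^*c_1(\cO(x))=q^*\bar c$ for $\bar c=\bar r^*c_1(\cO(D))$. As $q^*$ is injective, $\bar r$ kills the classes of $a$ and $b$, and ${\rm Hf}(f)=q^*{\rm Hf}(\bar r)$. Thus $\pm(t)\cup q^*\bar c=q^*{\rm Hf}(\bar r)$. Taking residues gives $\bar c=0$.
\end{proof}

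\subsection*{Application: Sections that do not specialize.}
It remains to find unramified sections with a non-zero Chern class.

\begin{proof}[Proof of Thm.~C]
Every closed point of $X$ has regular closure in some regular model, by repeated blowing up. So the first assertion follows from Thm.~\ref{thm:blowup}.

For the example, let $C$ be a connected smooth projective curve of any genus $\geq1$ over an algebraically closed field $F$. Fix a prime $\ell\neq{\rm char}(F)$ and trivialize $\Z_\ell(1)$ over $F$. Put
\[
\F=F(C)((v)),\qquad k=\F((t)),\qquad X=C\otimes_Fk,\qquad\fX_0=C\otimes_F\F[[t]].
\]
Then $\F$ has cohomological dimension $2$. The generic point of $C$ defines a point $x\in X(k)$. Its closure is a section of $\fX_0$, and its specialization $y$ is $\F$-rational.

Choose a homomorphism $\gamma:\Z_\ell\to\pi_1(C)$ with $\gamma(1)\neq0$ in $\HH_1(C,\Z/\ell)$. Since $\pi_1(X)=\pi_1(C)\times G_k$, the graph of
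\[
G_k\xrightarrow{\ q\ }G\xrightarrow{\ (v)\ }\Z_\ell\xrightarrow{\ \gamma\ }\pi_1(C)
\]
is a section $s$. It is unramified on $\fX_0$, and hence on the blow-up $\fX$ in $y$.

The class $c_1(\cO(x))$ is the pullback of the class of the diagonal of $C\times C$. Modulo $\ell$, the latter is
\[
[{\rm pt}]\otimes1+1\otimes[{\rm pt}]\pm\sum\nolimits_j\alpha_j\otimes\alpha_j^\vee
\]
for dual bases $(\alpha_j)$ and $(\alpha_j^\vee)$ of $\HH^1(C,\Z/\ell)$. The first term dies under $s^*$, since $\Z_\ell$ has cohomological dimension $1$. The second dies at the generic point of $C$. Therefore
\[
s^*c_1(\cO(x))=\pm(v)\cup\beta,\qquad\beta=\sum\nolimits_j\alpha_j(\gamma(1))\,\alpha_j^\vee .
\]
The class $\beta$ is non-zero in $\HH^1(C,\Z/\ell)\subset\HH^1(F(C),\Z/\ell)$. By \eqref{eq:res}, applied first to $\F$ and then to $k$, the class $(v)\cup\beta$ is non-zero in $\HH^2(k,\mu_\ell)$. By Thm.~\ref{thm:blowup}, no $\bar r$ makes \eqref{eq:square} commute in $\tau_{\leq3}Y$.
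\end{proof}

\begin{rem}
In this example the special fibre is the union of $C\otimes_F\F$ and $\mathbb P^1_\F$, meeting transversally in one rational point. So $\fX$ satisfies all the hypotheses on the model in \cite[Thm.~A]{Sch}. By Thm.~A~(ii), the square \eqref{eq:square} commutes on cochains with coefficients in every finite local system. Specialization in cohomology is thus strictly weaker than specialization in the homotopy category.
\end{rem}

\begin{thebibliography}{SGA1}\small

\bibitem[EW09]{EW} H.~Esnault and O.~Wittenberg, \textit{Remarks on cycle classes of sections of the arithmetic fundamental group}, Mosc. Math. J. 9 (2009).

\bibitem[Hai24]{Hai} P.~Haine, \textit{Profinite completions of products}, arXiv:2406.00136.

\bibitem[HM11]{HM11} Y.~Hoshi and S.~Mochizuki, \textit{On the combinatorial anabelian geometry of nodally nondegenerate outer representations}, Hiroshima Math. J. 41 (2011).

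\bibitem[HM24]{HM24} Y.~Hoshi and S.~Mochizuki, \textit{Topics surrounding the combinatorial anabelian geometry of hyperbolic curves IV: Discreteness and sections}, Nagoya Math. J. (2024).

\bibitem[Ill02]{Ill} L.~Illusie, \textit{An overview of the work of K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic \'etale cohomology}, Ast\'erisque 279 (2002).

\bibitem[Jan88]{Jan} U.~Jannsen, \textit{Continuous \'etale cohomology}, Math. Ann. 280 (1988).

\bibitem[Lep09]{Lep} E.~Lepage, \textit{Coverings in $p$-adic analytic geometry and log covers I}, arXiv:0909.2805.

\bibitem[Lip78]{Lip} J.~Lipman, \textit{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).

\bibitem[MD73]{MD} Yu.~Manin and V.~Drinfeld, \textit{Periods of $p$-adic Schottky groups}, J. Reine Angew. Math. 262/263 (1973).

\bibitem[Ope26]{OAI} OpenAI, \textit{The $p$-adic section conjecture}, preprint, September 2026, github.com/openai/math.

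\bibitem[Qui08]{Qui08} G.~Quick, \textit{Profinite homotopy theory}, Doc. Math. 13 (2008).

\bibitem[Qui11]{Qui11} G.~Quick, \textit{Continuous group actions on profinite spaces}, J. Pure Appl. Algebra 215 (2011).

\bibitem[RZ00]{RZ} L.~Ribes and P.~Zalesskii, \textit{Pro-$p$ trees and applications}, in: New horizons in pro-$p$ groups, Progr. Math. 184, Birkh\"auser, 2000.

\bibitem[Sch15]{Sch} J.~Schmidt, \textit{Sections, homotopy rational points and reductions of curves}, arXiv:1507.03831.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \textit{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Ste49]{Ste} N.~Steenrod, \textit{Cohomology invariants of mappings}, Ann. of Math. 50 (1949).

\bibitem[Sti02]{Sti02} J.~Stix, \textit{Projective anabelian curves in positive characteristic and descent theory for log-\'etale covers}, Bonner Math. Schriften 354, 2002.

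\bibitem[Sti10]{Sti10} J.~Stix, \textit{On the period-index problem in light of the section conjecture}, Amer. J. Math. 132 (2010).

\bibitem[ZM89]{ZM} P.~Zalesskii and O.~Mel'nikov, \textit{Subgroups of profinite groups acting on trees}, Math. USSR-Sb. 63 (1989).

\end{thebibliography}
\end{document}
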